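# A short proof of the central limit theorem for spectral statistics of compositional covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Qiu and Li proved a central limit theorem for linear spectral statistics of the sample covariance matrix of high-dimensional compositional data. We give a short, self-contained proof under the same hypotheses. An $L^2$ linearization of one row handles the compositional dependence. One resolvent identity then gives normality, the mean and the covariance together. The proof needs no truncation, martingale central limit theorem, tightness argument or prior bound on extreme eigenvalues, and it quotes no limit theorem for random matrices.

## 1. Introduction

### The theorem

Let $w_{jk}$ ($j\le n$, $k\le p$) be i.i.d. positive random variables with mean $\mu$, variance $\sigma^2>0$ and finite fourth moment. Define compositions $x_j\in\mathbb R^p$ by $x_{jk}=w_{jk}/\sum_l w_{jl}$, and let $\bar x$ be their average. Put $N=n-1$ and

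$$B=\frac{p^2}{N}\sum_{j=1}^n(x_j-\bar x)(x_j-\bar x)^\top .$$

Assume $c_N=p/N\to c\in(0,\infty)$. Set $\lambda=\sigma^2/\mu^2$ and $J=[\lambda(1-\sqrt c)^2,\lambda(1+\sqrt c)^2]$.

Let $F^c$ be the Marchenko–Pastur law with ratio $c$ and scale $\lambda$. It has a density on $J$, and an atom $1-1/c$ at $0$ if $c>1$. Its Stieltjes transform $m(z)=\int(x-z)^{-1}dF^c(x)$ satisfies

$$(1+c\lambda m)(1-c-czm)=1. \tag{1}$$

Write $s=cm-(1-c)/z$ for the companion transform, and $\omega=1-c\lambda^2s^2/(1+\lambda s)^2$. Primes denote derivatives. The statistic of interest is

$$T_n(f)=\operatorname{tr}f(B)-p\int f\,dF^{c_N}.$$

With $y=px_1-\mathbf 1=(y_1,\dots,y_p)^\top$, define

$$h_1=\lim p(\mathbb Ey_1^2-\lambda),\qquad \alpha_1=\lim(\mathbb Ey_1^4-3\mathbb Ey_1^2y_2^2),\qquad \alpha_2=\lim p\operatorname{Cov}(y_1^2,y_2^2),$$

and $\alpha=\alpha_1+\alpha_2$. Lemma 1 shows that these limits exist.

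**Theorem** (Jiang–Qiu–Li [1, Theorem 2.5]). *Let $f_1,\dots,f_k$ be Borel functions on $\mathbb R$ that are analytic on an open interval containing $J$. Then $(T_n(f_i))_{i\le k}$ is tight and converges in law to a Gaussian vector $(X_{f_i})_{i\le k}$. Its mean is*

$$\mathbb EX_f=f(0)\mathbb 1_{\{c<1\}}-\frac1{2\pi i}\oint f(z)\mathcal E(z)\,dz, \tag{2}$$

*where*

$$\mathcal E=\frac{zs^2}{(1+\lambda s)\omega}\Big\{(h_1+\lambda)m+\frac\lambda z+czs(\alpha m^2+2\lambda^2m')\Big\}-\frac{c\lambda^2s^3}{(1+\lambda s)^3\omega^2}.$$

*Its covariance is*

$$\operatorname{Cov}(X_{f_1},X_{f_2})=-\frac1{4\pi^2}\oint\!\!\oint f_1(z)f_2(u)\Big\{\frac{2}{(s(z)-s(u))^2}+\frac{c\alpha}{(1+\lambda s(z))^2(1+\lambda s(u))^2}\Big\}ds(z)\,ds(u). \tag{3}$$

*The contours are positively oriented and surround $J$ closely, leaving $0$ outside if $c\ne1$. The two contours in (3) are disjoint.*

**The term $f(0)$.** In [1] the mean is written as the integral alone, and the statement does not say whether the contour surrounds $0$. This matters only for $c<1$. In that case $\mathcal E$ has a simple pole at $0$ with residue $-1$, which reflects the identity $B\mathbf 1=0$. So (2) is the formula of [1] with the origin enclosed, written so that $f$ need not be analytic there. The term cannot be dropped, as $f\equiv1$ shows.

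### Previous work

The only earlier proof I know is that of [1]. It follows the martingale scheme of Bai and Silverstein [2], adapts the substitution principle of Zheng, Bai and Yao [3], and imports theorems on extreme eigenvalues.

Two general theorems allow dependent coordinates, but neither applies directly. Guédon, Lytova, Pajor and Pastur [4] assume sign-symmetric isotropic vectors and a fourth-moment bound for quadratic forms, and they centre the statistic at its expectation. Yin and Zhou [5] assume bounds on all moments of quadratic forms, and confinement of the spectrum with overwhelming probability. Neither theorem subtracts the sample mean.

### What is new

The contribution is the proof, which makes the following replacements.

| In [1] | Here |
|---|---|
| Truncation and three moment lemmas, one with eleven index cases | One $L^2$ linearization (Lemma 1) |
| Martingale CLT, two-row resolvent expansions, tightness, and a separate computation of the mean | One bound (Lemma 2) and one equation (Proposition 4) |
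| Substitution principle | The limit of one scalar, $v^\top Gv$ (Lemma 3) |
| Extreme-eigenvalue theorems as input | Absence of outliers deduced from the case $f=1$ (Section 5) |

Several techniques are borrowed. The differential equation for the characteristic function follows Lytova–Pastur [6], Shcherbina [7] and [4]. The variance estimate in Lemma 2 is that of [4, 7]. Almost analytic extensions are used for such statistics by Najim and Yao [8], and Pan [9] treats the sample mean as a rank-one perturbation. Excluding outliers by smooth statistics is an idea of Haagerup and Thorbjørnsen [10].

### Standard tools

Write $\|\cdot\|_q$ for the $L^q$ norm. We use four general facts.

**(B)** Martingale differences satisfy $\|\sum d_k\|_4^2\le C\sum\|d_k\|_4^2$. This is Burkholder's inequality followed by Minkowski's.

**(ES)** If $Y$ is a symmetric function of $n$ i.i.d. variables and $Y_1$ does not depend on the first of them, then $\|Y-\mathbb EY\|_2\le\sqrt n\,\|Y-Y_1\|_2$. This is the Efron–Stein inequality.

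**(U)** Call a family *u.s.i.* if its squared moduli are uniformly integrable. If $(X_n)$ is u.s.i. and $Y_n\to0$ boundedly in probability, then $\|X_nY_n\|_2\to0$.

**(C)** If random holomorphic functions are locally uniformly bounded in $L^2$ and converge pointwise in $L^2$, then their derivatives converge in $L^2$. This follows from Cauchy's formula.

## 2. One row

Let $\xi_k=w_{1k}/\mu-1$, $\bar\xi=p^{-1}\sum_k\xi_k$ and $P=I-p^{-1}\mathbf 1\mathbf 1^\top$. Then

$$y=\frac{P\xi}{1+\bar\xi}.$$

Put $Q(A)=p^{-1/2}(y^\top Ay-\mathbb E\,y^\top Ay)$.

**Lemma 1.** *The limits defining $h_1,\alpha_1,\alpha_2$ exist, and*

$$h_1=3\lambda^2-\lambda-2\mathbb E\xi_1^3,\qquad \alpha_1=\mathbb E\xi_1^4-3\lambda^2,\qquad \alpha_2=4\lambda^3-4\lambda\mathbb E\xi_1^3. \tag{4}$$

*Moreover, with $A,\tilde A$ ranging over complex symmetric matrices of operator norm at most $1$:*

(a) *$\mathbb Ey=0$ and $\mathbb Eyy^\top=\lambda_pP$, where $p(\lambda_p-\lambda)\to h_1+\lambda$. Also $\|a^\top y\|_4\le C|a|$ for all $a\in\mathbb C^p$.*

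(b) *The family of all $Q(A)$, over all $p$, is u.s.i.*

(c) *Uniformly in $A$ and $\tilde A$,*

$$\mathbb E\,Q(A)Q(\tilde A)=\frac{2\lambda^2}p\operatorname{tr}A\tilde A+\frac{\alpha_1}p\sum_kA_{kk}\tilde A_{kk}+\frac{\alpha_2}{p^2}\operatorname{tr}A\operatorname{tr}\tilde A+o(1).$$

*Proof.* Take (4) as the definition of the constants for now.

Since $\xi_k>-1$, Chernoff's bound shows that the event $\{\bar\xi<-1/2\}$ has exponentially small probability. As $|y|\le p$ always, this event contributes negligibly to every moment of $y$. Off this event, $(1+\bar\xi)^{-1}\le2$. By (B), $\|a^\top\xi\|_4\le C|a|$, and the same bound for $y$ follows.

The linearization of $Q(A)$ is

$$U(A)=\frac1{\sqrt p}\sum_{k\ne l}A_{kl}\xi_k\xi_l+\frac1{\sqrt p}\sum_k\Big(A_{kk}(\xi_k^2-\lambda)-2\lambda\frac{\operatorname{tr}A}p\,\xi_k\Big).$$

The two sums are centred and uncorrelated. Computing the covariance of each gives (c) for $U$, with no error term.

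The family $U(A)$ is u.s.i. Indeed, the off-diagonal part is bounded in $L^4$, by (B) applied to $d_k=2\xi_k\sum_{l<k}A_{kl}\xi_l$. So is the part linear in $\xi$. For the rest, split $\xi_k^2-\lambda$ into a bounded centred variable and a centred variable of arbitrarily small $L^2$ norm. Thus $U(A)$ is uniformly approximable in $L^2$ by families bounded in $L^4$.

Now use the exact identity

$$(1+\bar\xi)^2(y^\top Ay-\lambda\operatorname{tr}A)=\sqrt p\,U(A)-2\bar\xi\,\mathbf 1^\top A\xi+\bar\xi^2(\mathbf 1^\top A\mathbf 1-\lambda\operatorname{tr}A).$$

The last two terms are bounded in $L^2$, because $\|\bar\xi\|_4\le Cp^{-1/2}$ and $\|\mathbf 1^\top A\xi\|_4\le Cp^{1/2}$. Divide by $\sqrt p(1+\bar\xi)^2$ on $\{\bar\xi\ge-1/2\}$ and apply (U). This gives

$$\sup_A\big\|p^{-1/2}(y^\top Ay-\lambda\operatorname{tr}A)-U(A)\big\|_2\to0. \tag{5}$$

Hence $\sup_A\|Q(A)-U(A)\|_2\to0$, which proves (b) and (c).

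The coordinates of $y$ are exchangeable and sum to zero. So $\mathbb Ey=0$ and $\mathbb Eyy^\top=\lambda_pP$, with $(p-1)\lambda_p=\mathbb E|y|^2$. Put $W=|y|^2-p\lambda$. Taking expectations in $|P\xi|^2=(1+\bar\xi)^2(p\lambda+W)$ gives

$$-\lambda=\lambda^2+\mathbb EW+2\,\mathbb E\bar\xi W+\mathbb E\bar\xi^2W.$$

By (5) with $A=I$, we have $\mathbb E\bar\xi W\to\mathbb E\xi_1^3-2\lambda^2$ and $\mathbb E\bar\xi^2W\to0$. Thus $p(\mathbb Ey_1^2-\lambda)=\mathbb EW\to h_1$, which completes (a).

Finally, $y_k-\xi_k=-(1+\xi_k)\bar\xi/(1+\bar\xi)\to0$ in $L^4$, by dominated convergence off the negligible event. This identifies $\alpha_1$ and gives $\operatorname{Var}y_1^2\to2\lambda^2+\alpha_1$. By (c),

$$\operatorname{Var}y_1^2+(p-1)\operatorname{Cov}(y_1^2,y_2^2)=\mathbb EQ(I)^2\to2\lambda^2+\alpha_1+\alpha_2,$$

which identifies $\alpha_2$. ∎

## 3. Removing one row

Set $r_j=(px_j-\mathbf 1)/\sqrt N$. Then

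$$B=S-vv^\top,\qquad S=\sum_{j=1}^nr_jr_j^\top,\qquad v=n^{-1/2}\sum_{j=1}^nr_j .$$

In Sections 3 and 4, $z$ and $u$ are nonreal points of a fixed disc, on which constants may depend. Write $\eta=|\operatorname{Im}z|$ and $\eta_u=|\operatorname{Im}u|$. In view of (1), put

$$b=\frac1{1+c\lambda m}=1-c-czm=-zs. \tag{6}$$

Let $m_N,b_N$ be $m,b$ with $c_N$ in place of $c$. They converge to $m,b$.

Let $r=r_1$, and let $\mathbb E_1$ integrate over $r$ only. Define

$$G=(S-z)^{-1},\qquad G_1=(S-rr^\top-z)^{-1},\qquad M=\operatorname{tr}G-pm_N,$$

$$q=r^\top G_1r,\qquad \beta=\frac1{1+q},\qquad \tilde q=\mathbb E_1q,\qquad \varepsilon=q-\tilde q .$$

Let $\beta_j$ be the analogue of $\beta$ for row $j$. The Sherman–Morrison formula $G=G_1-\beta G_1rr^\top G_1$ gives $Gr=\beta G_1r$ and

$$\operatorname{tr}G=\operatorname{tr}G_1-\beta q',\qquad p+z\operatorname{tr}G=\sum_jr_j^\top Gr_j=\sum_j(1-\beta_j). \tag{7}$$

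Every row is orthogonal to $\mathbf 1$, so $G_1\mathbf 1=-\mathbf 1/z$. Therefore

$$\tilde q=\frac{\lambda_p}N\operatorname{tr}PG_1=\frac{\lambda_p}N\Big(\operatorname{tr}G+\beta q'+\frac1z\Big). \tag{8}$$

Suppose $h$ is the Stieltjes transform of a finite positive measure on $[0,\infty)$, as $q$ and $\tilde q$ are. For $\operatorname{Im}z>0$ we have $\operatorname{Im}(zh)\ge0$ and $|h'|\le\operatorname{Im}h/\eta$. Consequently

$$\Big|\frac1{1+h}\Big|\le\frac{|z|}\eta,\qquad \Big|\frac{h'}{1+h}\Big|\le\frac1\eta. \tag{9}$$

Apply Lemma 1(b) conditionally on the other rows, with $A=\eta G_1$ and $A=\eta^2G_1^2$. It shows that $\sqrt n\,\varepsilon$ and $\sqrt n\,\varepsilon'$ are u.s.i. for fixed $z$, with $L^2$ norms at most $C\eta^{-1}$ and $C\eta^{-2}$.

The influence of $r$ on the trace is measured by

$$\delta=\frac{\tilde q'}{1+\tilde q}-\frac{q'}{1+q}=\frac{\beta q'\varepsilon-\varepsilon'}{1+\tilde q},\qquad\text{so that}\quad\|\delta\|_2\le Cn^{-1/2}\eta^{-3}. \tag{10}$$

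By (7), $M-\delta$ does not depend on $r$.

**Lemma 2.** $\|M(z)\|_2\le C\eta^{-5}$.

*Proof.* Take $\operatorname{Im}z>0$. By (ES) and (10), $\|M-\mathbb EM\|_2\le C\eta^{-3}$. It remains to bound $\mathbb EM$.

Put $\hat m=p^{-1}\mathbb E\operatorname{tr}G$, $\hat b=(1+c_N\lambda\hat m)^{-1}$ and $\hat\Delta=q-c_N\lambda\hat m$. Since $|\beta q'|\le1/\eta$, (ES) also gives $\|M-\mathbb EM\|_2\le\sqrt n/\eta$. Hence (8) yields

$$|\mathbb E\hat\Delta|\le\frac C{n\eta},\qquad \mathbb E|\hat\Delta|^2\le\frac C{n\eta^2}.$$

The identity $\beta/\hat b=1-\hat b\hat\Delta+\hat b\beta\hat\Delta^2$ and (9) now give $\mathbb E\beta/\hat b=1+O(n^{-1}\eta^{-4})$. On the other hand, (7) gives $\mathbb E\beta=1-c_N-c_Nz\hat m+O(n^{-1}\eta^{-1})$. Therefore

$$(1+c_N\lambda\hat m)(1-c_N-c_Nz\hat m)-1=O(n^{-1}\eta^{-4}).$$

By (1), the left side factors as

$$-c_N(\hat m-m_N)\,(c_N\lambda z\hat m-1/m_N).$$

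The last factor has imaginary part at least $\eta$. Indeed $\operatorname{Im}(z\hat m)\ge0$, and $|m_N|^2\le\operatorname{Im}m_N/\eta$ by Cauchy–Schwarz. Thus $|\mathbb EM|=p|\hat m-m_N|\le C\eta^{-5}$. ∎

For fixed $z$, Lemma 2, (8) and (C) give the $L^2$ limits

$$p^{-1}\operatorname{tr}G_1\to m,\qquad q,\tilde q\to c\lambda m,\qquad q'\to c\lambda m',\qquad\beta\to b. \tag{11}$$

We need two more laws of large numbers.

**Lemma 3.** *For fixed $z,u$, in $L^2$,*

$$n\,\mathbb E_1[\varepsilon(z)\varepsilon(u)]\to\Gamma(z,u):=2c\lambda^2\frac{m(z)-m(u)}{z-u}+c\alpha\,m(z)m(u),\qquad v^\top Gv\to1-b .$$

*At $u=z$ the difference quotient means $m'(z)$.*

*Proof.* By Lemma 1(a), $G_{kk}-(G_1)_{kk}=-\beta\,(G_1r)_k^2$ is $O(1/n)$ in $L^2$. Exchangeability of the columns gives $\mathbb EG_{kk}=\hat m\to m$. By (ES), $G_{kk}$ and hence $(G_1)_{kk}$ tend to $m$ in $L^2$, uniformly in $k$. Also $p^{-1}\operatorname{tr}G_1(z)G_1(u)$ tends to the difference quotient, by the resolvent identity, or by (C) if $u=z$. The first limit now follows from Lemma 1(c).

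For the second, write $v=v_1+n^{-1/2}r$ and $\tau=r^\top G_1v_1$. By (B), $\||v_1|^2\|_2\le\sum_k\|(v_1)_k\|_4^2\le C$. So Lemma 1(a) gives $\mathbb E\tau=0$ and $\|\tau\|_4=O(n^{-1/2})$. By Sherman–Morrison,

$$v^\top Gv-v_1^\top G_1v_1=n^{-1}-\beta(\tau-n^{-1/2})^2 .$$

This is $O(1/n)$ in $L^2$, so the variance of $v^\top Gv$ tends to zero by (ES). By symmetry of the rows and (11),

$$\mathbb E\,v^\top Gv=\sqrt n\,\mathbb E\,r^\top Gv=\mathbb E(1-\beta)+\sqrt n\,\mathbb E[(\beta-b)\tau]\to1-b.\qquad∎$$

## 4. The Gaussian limit

Differentiating (6) gives $b'=-c\lambda b^2m'$ and $(z-\lambda b^2)m'=-m$. By (1), $m$ never vanishes. So $z-\lambda b^2\neq0$, and

$$\kappa:=\frac{b^2}{z-\lambda b^2}=-\frac{b^2m'}m,\qquad \frac{1-b}{z-\lambda b^2}=\frac{b'}b. \tag{12}$$

Define

$$H=(h_1+\lambda)m+\frac\lambda z-cb(\alpha m^2+\lambda^2m'),\qquad \Psi(z,u)=-\partial_u\big[b(u)\Gamma(z,u)\big],\qquad K(z,u)=\kappa(z)\Psi(z,u).$$

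Let $M_B(z)=\operatorname{tr}(B-z)^{-1}-pm_N(z)$. Integrals without a stated measure are over $\mathbb C$ with respect to area.

**Proposition 4.** *Let $\phi:\mathbb C\to\mathbb C$ be measurable and compactly supported, with $\phi(\bar z)=\overline{\phi(z)}$ and $|\phi(z)|\le C\eta^5$. Then $\int\phi M_B$ converges in law to a real Gaussian variable with mean $\int\phi\kappa H$ and variance*

$$V=\iint\phi(z)\phi(u)K(z,u).$$

*Proof.* We first treat $L=\int\phi M$, which is real and bounded in $L^2$ by Lemma 2. Fix $t\in\mathbb R$ and put

$$D=\int\phi\delta,\qquad Z=e^{itL},\qquad Z_1=e^{it(L-D)} .$$

Then $D$ is real, $\|D\|_2=O(n^{-1/2})$, and $Z_1$ does not depend on $r$. In particular $Z-Z_1\to0$ boundedly in probability.

**Step 1: the equation.** Fix $z$. Subtracting $p+zpm_N=N(1-b_N)$ from (7) gives

$$zM=1-b_N+\sum_j(b_N-\beta_j).$$

With $\Delta=q-c_N\lambda m_N$, we have $b_N-\beta=b_N^2(\Delta-\beta\Delta^2)$. Since $Z$ is symmetric in the rows,

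$$z\,\mathbb E[ZM]=(1-b_N)\,\mathbb EZ+b_N^2\Big\{n\mathbb E[Z(\Delta-\varepsilon)]-n\mathbb E[Z\beta\Delta^2]+n\mathbb E[Z\varepsilon]\Big\}. \tag{13}$$

We evaluate the three terms in braces.

*First term.* By (8), (11) and Lemmas 1(a) and 2,

$$n(\Delta-\varepsilon)=\lambda M+c\lambda^2bm'+\frac\lambda z+(h_1+\lambda)m+o_{L^2}(1). \tag{14}$$

*Second term.* By (14), $\sqrt n(\Delta-\varepsilon)\to0$ in $L^2$. Also $Z\beta-Z_1b\to0$ boundedly in probability. So (U) and Lemma 3 give

$$n\mathbb E[Z\beta\Delta^2]=b\,\mathbb E\big[Z_1\,n\mathbb E_1\varepsilon^2\big]+o(1)=b\,\Gamma(z,z)\,\mathbb EZ+o(1). \tag{15}$$

*Third term.* We have $\mathbb E[Z_1\varepsilon]=0$ and $|Z-Z_1-itZ_1D|\le C_t|D|\min(1,|D|)$. Hence

$$\big|n\mathbb E[Z\varepsilon]-it\,n\mathbb E[Z_1D\varepsilon]\big|\le C_t\,\|\sqrt nD\|_2\,\big\|\sqrt n\,\varepsilon\min(1,|D|)\big\|_2\to0$$

by (U). Next, (10), (11) and (U) show that $\sqrt n\,(\delta+(b\varepsilon)')\to0$ in $L^2$ at each point $u$. Lemma 3 and (C) then give

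$$n\,\mathbb E_1[\varepsilon(z)\delta(u)]\to\Psi(z,u)\quad\text{in }L^1.$$

The left side has $L^1$ norm at most $C\eta^{-1}\eta_u^{-3}$, so $|\Psi|$ obeys the same bound. By dominated convergence in $u$,

$$n\mathbb E[Z\varepsilon]=it\,\mathbb EZ\int\phi(u)\Psi(z,u)+o(1). \tag{16}$$

Insert (14)–(16) into (13) and move $\lambda b^2\mathbb E[ZM]$ to the left. Dividing by $z-\lambda b^2$ and using (12), we obtain

$$\mathbb E[ZM(z)]=\Big\{\frac{b'}b+\kappa H+it\int\phi(u)K(z,u)\Big\}\mathbb EZ+o(1). \tag{17}$$

**Step 2: solving it.** The case $t=0$ and Lemma 2 show that $|b'/b+\kappa H|\le C\eta^{-5}$. By (12) and $|m'|\le|m|/\eta$, we have $|\kappa|\le C\eta^{-3}$, so $|K|\le C\eta^{-4}\eta_u^{-3}$. We may therefore integrate (17) against $\phi$ by dominated convergence.

For $\varphi_n(t)=\mathbb Ee^{itL}$ and $a=\int\phi\,(b'/b+\kappa H)$, the result is

$$\varphi_n'(t)=(ia-tV)\varphi_n(t)+o(1).$$

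The error is at most $C(1+|t|)$, because $|\varphi_n'|\le\mathbb E|L|\le C$. Multiplying by $e^{-iat+Vt^2/2}$ and integrating from $0$ gives $\varphi_n(t)\to e^{iat-Vt^2/2}$. The numbers $a,V$ are real by conjugation symmetry, and $V\ge0$ because $|\varphi_n|\le1$. Thus $L$ converges in law to $\mathcal N(a,V)$.

**Step 3: the sample mean.** By Sherman–Morrison, Lemma 3 and (C),

$$M_B-M=\frac{(v^\top Gv)'}{1-v^\top Gv}\to-\frac{b'}b\quad\text{in probability}.$$

This difference also equals $h'/(1+h)$ for $h=v^\top(B-z)^{-1}v$, so its modulus is at most $1/\eta$ by (9). Hence $\int\phi M_B-L\to-\int\phi\,b'/b$ in $L^1$. This cancels the term $b'/b$ in $a$. ∎

## 5. Proof of the theorem

### The kernels are those of (2) and (3)

Put $g=bm=m/(1+c\lambda m)$. Equations (1), (6) and (12) give

$$m=-\frac1{z(1+\lambda s)},\qquad g=\frac s{1+\lambda s},\qquad g'=b^2m'=\frac{s'}{(1+\lambda s)^2},\qquad \kappa=-\frac{g'}m=\frac{zs'}{1+\lambda s}.$$

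They also give $z=-1/s+c\lambda/(1+\lambda s)$. Subtracting this relation at two points yields

$$\frac{g(z)-g(u)}{g(z)g(u)}=\frac{s(z)-s(u)}{s(z)s(u)}=\frac{z-u}{1-c\lambda^2g(z)g(u)}. \tag{18}$$

In particular $s'=s^2/\omega$. So the factor before the braces in $\mathcal E$ is $\kappa$, and the fraction subtracted at the end equals $\kappa\,czs\,\lambda^2m'$. Since $zs=-b$, we get $\mathcal E=\kappa H$.

Next, $g(z)-g(u)=b(z)b(u)(m(z)-m(u))$. With (18), this gives

$$-\kappa(z)b(u)\Gamma(z,u)=-2\,\partial_z\log\big(1-c\lambda^2g(z)g(u)\big)+c\alpha\,g'(z)g(u).$$

Differentiate in $u$ and use (18) again:

$$K(z,u)=\frac{2s'(z)s'(u)}{(s(z)-s(u))^2}-\frac2{(z-u)^2}+c\alpha\,g'(z)g'(u).$$

The middle term contributes zero when integrated against $f_1(z)f_2(u)$ over nested contours. The other two terms form the kernel in (3).

### Their singularities

By their definitions in Section 4, $\kappa H$ and $K$ are holomorphic off $J\cup\{0\}$ in each variable. They are $O(z^{-2})$ as $z\to\infty$. At $z=0$ there are two cases to consider.

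- If $c<1$, then $m$ is holomorphic at $0$ and $\kappa(0)=-1/\lambda$. So $K(\cdot,u)$ is holomorphic there, and $\mathcal E$ has a simple pole with residue $-1$.
- If $c>1$, then $m$ has a simple pole, so $b=O(z)$ and $\kappa=O(z)$. Since $H$ and $\Psi(\cdot,u)$ are $O(1/z)$, both $\mathcal E$ and $K(\cdot,u)$ are holomorphic at $0$.

### Test functions cut off near $J$

Let $f$ be real and analytic near $J$. Extend it holomorphically to a thin open rectangle $R\supset J$, with $0\notin R$ if $c\ne1$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ near $J$ and has compact support in $R\cap\mathbb R$. Set

$$\tilde\chi(x+it)=\theta(t)\sum_{k=0}^5\chi^{(k)}(x)\frac{(it)^k}{k!},\qquad \phi=\frac1\pi f\,\bar\partial\tilde\chi,\qquad \bar\partial=\tfrac12(\partial_x+i\partial_t). \tag{19}$$

Here $\theta$ is a smooth even cutoff, equal to $1$ near $0$, and narrow enough that $\tilde\chi$ is supported in $R$.

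The sum telescopes under $\bar\partial$, so $|\phi|\le C\eta^5$ and Proposition 4 applies. The Cauchy–Pompeiu formula gives $(f\chi)(x)=\int\phi(z)(x-z)^{-1}$ for real $x$. Hence

$$T_n(f\chi)=\int\phi M_B .$$

Since $\tilde\chi=1$ on a complex neighbourhood of $J$, Green's formula gives $\int\phi h=-\frac1{2\pi i}\oint fh\,dz$ for every $h$ holomorphic on $R\setminus J$. Therefore

$$T_n(f\chi)\ \Longrightarrow\ \mathcal N\Big(-\frac1{2\pi i}\oint f\mathcal E\,dz,\ \ -\frac1{4\pi^2}\oint\!\!\oint f(z)f(u)K(z,u)\,dz\,du\Big). \tag{20}$$

### Removing the cutoff

Take $f=1$ in (20) and move the $z$-contour to infinity. By the description of the singularities, the variance is $0$ and the mean is $-\mathbb 1_{\{c<1\}}$. Since $T_n(1)=0$, it follows that $T_n(1-\chi)\to\mathbb 1_{\{c<1\}}$ in probability. Equivalently,

$$\operatorname{tr}(1-\chi)(B)-k_n\to0\ \text{ in probability},\qquad k_n=\begin{cases}1,&c<1,\\0,&c=1,\\p-N,&c>1.\end{cases}$$

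The matrix $B$ has at least $k_n$ zero eigenvalues, because $B\mathbf 1=0$ and $\operatorname{rank}B\le N$. These $k_n$ eigenvalues contribute exactly $k_n$ to the trace. Every other eigenvalue contributes a nonnegative amount, and contributes $1$ if it lies outside $\operatorname{supp}\chi$.

The support of $\chi$ can be taken arbitrarily close to $J$. So, with probability tending to one, all the other eigenvalues lie in any prescribed neighbourhood of $J$. In particular, for a fixed $\chi$, they lie where $\chi=1$.

For $c>1$, the contribution of the $p-N$ zero eigenvalues to $T_n(f)$ cancels that of the atom of $F^{c_N}$. In all cases, then,

$$T_n(f)=T_n(f\chi)+f(0)\mathbb 1_{\{c<1\}}$$

with probability tending to one. Together with (20), this proves the theorem for one real function.

Since $T_n$ is linear and $K$ is symmetric, the Cramér–Wold device gives joint convergence with covariance (3). Complex-valued functions are handled through their real and imaginary parts. Tightness follows from convergence in law. ∎

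**Remark.** The proof also gives a Gaussian limit for $T_n(f)$ for every real $f\in C_c^6(\mathbb R)$, with no analyticity. Define $\tilde f$ by the sum in (19), with $f$ in place of $\chi$, and apply Proposition 4 with $\phi=\pi^{-1}\bar\partial\tilde f$.

## References

1. Q. Jiang, J. Qiu and Z. Li, *On eigenvalues of sample covariance matrices based on high-dimensional compositional data*, arXiv:2312.14420 (2023).
2. Z. D. Bai and J. W. Silverstein, *CLT for linear spectral statistics of large-dimensional sample covariance matrices*, Ann. Probab. 32 (2004), 553–605.
3. S. Zheng, Z. D. Bai and J. Yao, *Substitution principle for CLT of linear spectral statistics of high-dimensional sample covariance matrices with applications to hypothesis testing*, Ann. Statist. 43 (2015), 546–591.
4. O. Guédon, A. Lytova, A. Pajor and L. Pastur, *The central limit theorem for linear eigenvalue statistics of the sum of independent matrices of rank one*, arXiv:1310.2506 (2013).
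5. Y. Yin and W. Zhou, *The geometry of spectral fluctuations: on near-optimal conditions for universal Gaussian CLTs, with statistical applications*, arXiv:2605.11372 (2026).
6. A. Lytova and L. Pastur, *Central limit theorem for linear eigenvalue statistics of random matrices with independent entries*, Ann. Probab. 37 (2009), 1778–1840.
7. M. Shcherbina, *Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices*, arXiv:1101.3249 (2011).
8. J. Najim and J. Yao, *Gaussian fluctuations for linear spectral statistics of large random covariance matrices*, Ann. Appl. Probab. 26 (2016), 1837–1887.
9. G. Pan, *Comparison between two types of large sample covariance matrices*, Ann. Inst. H. Poincaré Probab. Statist. 50 (2014), 655–677.
10. U. Haagerup and S. Thorbjørnsen, *A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group*, Ann. of Math. 162 (2005), 711–775.
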